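# Model-based CoSaMP by three triangle inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the recovery theorem of Baraniuk, Cevher, Duarte and Hegde for model-based compressive sensing, for both structured sparse and structured compressible signals. Earlier proofs use different arguments for the identification, least-squares and pruning steps of CoSaMP. We show that all three are nearest-point steps, so the one-line argument for pruning handles them all. The constants improve, and the nested approximation hypothesis is not needed.

## 1. The theorem

We use the setting of [1]. Vector norms are Euclidean, and $v|_S$ is the restriction of $v$ to the coordinates in $S$.

**Models.** For each $L\ge1$, let $\mathcal S_L$ be a nonempty family of subsets of $\{1,\dots,N\}$. Let $\mathcal M_L$ be the set of vectors supported in some member of $\mathcal S_L$, with $\mathcal M_L=\mathbb R^N$ for $L\ge N$. In [1] the members of $\mathcal S_L$ have $L$ elements, but we do not need this.

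Write $v_L$ for a nearest point of $\mathcal M_L$ to $v$, with ties broken by any fixed rule. Put $v_0=0$ and $\sigma_L(v)=\|v-v_L\|$. The vector $v_L$ is a restriction of $v$, so $\|v_L\|\le\|v\|$.

Fix $K$ and put $J=\lceil N/K\rceil$. Let $\mathcal M_K^2$ and $\mathcal M_K^4$ be the sets of sums of two and of four elements of $\mathcal M_K$. Let $\Phi$ be an $M\times N$ matrix. The hypotheses in [1] are the following.

- **Restricted isometry (RIP).** $0.9\|v\|^2\le\|\Phi v\|^2\le1.1\|v\|^2$ for all $v\in\mathcal M_K^4$.
- **Restricted amplification (RAmP) with exponent $r$.** $\|\Phi u\|^2\le1.1\,j^{2r}\|u\|^2$ whenever $u=v_{jK}-v_{(j-1)K}$ with $v\in\mathbb R^N$ and $1\le j\le J$.
- **Nested approximation (NAP).** $\operatorname{supp}v_L\subseteq\operatorname{supp}v_{L'}$ for all $v$ and all $L<L'$.
- **Compressibility.** For $s>0$, a signal $x$ is $s$-compressible with constant $G$ if $\sigma_L(x)\le GL^{-s}$ for all $L\ge1$.

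**The algorithm.** Given measurements $y$, model-based CoSaMP [1, Algorithm 1] starts at $\hat x_0=0$. It passes from $a=\hat x_{i-1}$ to $a^+=\hat x_i$ in three steps.

1. *Identification.* Let $h$ be a nearest point of $\mathcal M_K^2$ to $g=\Phi^{\mathsf T}(y-\Phi a)$.
2. *Least squares.* Let $b$ minimize $\|y-\Phi b\|$ among vectors supported in $T=\operatorname{supp}a\cup\operatorname{supp}h$.
3. *Pruning.* Let $a^+=b_K$.

**Theorem 1.** *Let $\Phi$ satisfy the RIP, let $y=\Phi x+n$, and let $i\ge0$.*

*(a) If $x\in\mathcal M_K$, then*
$$\|x-\hat x_i\|\le2^{-i}\|x\|+11\|n\|.$$

*(b) If $x$ is $s$-compressible with constant $G$ and $\Phi$ has the RAmP with exponent $s-1$, then, with $C_s=2^s+1$,*
$$\|x-\hat x_i\|\le2^{-i}\|x\|+11\|n\|+12\,C_sGK^{-s}\bigl(1+\ln\lceil N/K\rceil\bigr).$$

This contains the main result of [1]. Theorem 4 there is part (a) with 15 in place of 11. Theorem 5 there is part (b) with 35 in place of both 11 and 12, and with the NAP as an extra hypothesis. Our $C_s$ is the value obtained in [1, Appendix B].

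## 2. Previous proofs and what is new

**Previous proofs.** The proof in [1] adapts that of Needell and Tropp [2] and uses six lemmas for part (a). It is organized around the missed energy $\|x|_{T^c}\|$:

- Two lemmas collect consequences of the RIP.
- An identification lemma and a support-merger lemma bound the missed energy by the old error.
- An estimation lemma bounds $\|x-b\|$ by the missed energy.
- A one-line pruning lemma bounds the new error by $2\|x-b\|$.

The simplest later proofs I know are those of Foucart [3] and Foucart–Rauhut [4, Theorem 6.27] for ordinary sparsity, and those of Davenport–Needell–Wakin [5] and Tirer–Giryes [6] for more general unions of subspaces. Hegde–Indyk–Schmidt [7] treat approximate model projections. All of these pass through the missed energy. They prove identification and estimation by separate arguments, each with its own noise term.

For ordinary sparsity, refinements of this scheme give convergence for RIP constants below $0.4782$ [4], $0.5$ [8] and $0.5102$ [9]. A different analysis, also for ordinary sparsity, tracks the decrease of the least-squares objective [10].

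**What is new.** In the proof below, identification and estimation become instances of the pruning argument. Three choices make this possible.

1. We compare $b$ with the vector $a+h$, which the algorithm never forms. The missed energy and the support-merger lemma disappear.
2. We treat least squares as a nearest-point step in signal space: $b$ is the vector supported in $T$ nearest to its own gradient update. No separate estimation argument is needed.
3. We measure distances from the least-squares solution on all coordinates involved in the iteration. The gradient update contracts toward that point with no error term, so the noise is estimated only once.

The proof has no decomposition into set differences, no approximate-orthogonality lemma and no quadratic inequality to solve. It does not aim at the best RIP threshold. With a general constant $\delta$ it gives the rate $4\delta/(1-2\delta)$, which is exactly the required $1/2$ at $\delta=0.1$.

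**Borrowed ideas.** The nearest-point inequality is the argument of the pruning lemma of [2]. Combining it with a bound on $I-\Phi^{\mathsf T}\Phi$ over a union of supports is the standard analysis of iterative hard thresholding [11, 3]. A similar comparison occurs inside the identification lemma of [5]. The short passage from (a) to (b), which treats the tail as noise and telescopes it, follows [2] and [1]. We write it out in full.

## 3. Proof of Theorem 1

### Part (a)

Fix an iteration and let $U=T\cup\operatorname{supp}x$. The vectors $x,a,h,b,a^+$ are all supported in $U$, so we regard them as points of $\mathbb R^U$. Let $A$ consist of the columns of $\Phi$ indexed by $U$.

The set $U$ is covered by four members of $\mathcal S_K$: one for $x$, one for $a$ and two for $h$. By the RIP, the eigenvalues of $A^{\mathsf T}A$ therefore lie in $[0.9,1.1]$. With $A^\dagger=(A^{\mathsf T}A)^{-1}A^{\mathsf T}$, define
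$$z=A^\dagger y,\qquad d(p)=\|p-z\|,\qquad F(p)=p+A^{\mathsf T}(y-Ap).$$
Then $z-x=A^\dagger n$ and $F(p)-z=(I-A^{\mathsf T}A)(p-z)$. Hence
$$d(x)\le\frac{\|n\|}{\sqrt{0.9}}\le1.1\|n\|,\qquad d(F(p))\le0.1\,d(p).\tag{1}$$

We use one rule three times:
$$\textit{if $p$ is at least as close to $c$ as $q$ is, then}\quad d(p)\le d(q)+2d(c).\tag{2}$$
Indeed, $d(p)\le\|p-c\|+d(c)\le\|q-c\|+d(c)\le d(q)+2d(c)$.

*Identification.* Since $x-a\in\mathcal M_K^2$, we have $\|h-g\|\le\|(x-a)-g\|$. Coordinates outside $U$ contribute equally to the squares of both sides, so we may replace $g$ by $g|_U=F(a)-a$. Thus $a+h$ is at least as close to $F(a)$ as $x$ is. By (2) and (1),
$$d(a+h)\le d(x)+0.2\,d(a).\tag{3}$$

*Least squares.* The normal equations say that $F(b)-b$ vanishes on $T$. So $b=F(b)|_T$ is the vector supported in $T$ nearest to $F(b)$. In particular, $b$ is at least as close to $F(b)$ as $a+h$ is. By (2) and (1),
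$$d(b)\le d(a+h)+0.2\,d(b).\tag{4}$$

*Pruning.* Since $x\in\mathcal M_K$, the point $a^+$ is at least as close to $b$ as $x$ is. By (2),
$$d(a^+)\le d(x)+2\,d(b).\tag{5}$$

Inequalities (3) and (4) give $d(b)\le\frac14d(a)+\frac54d(x)$, so (5) gives $d(a^+)\le\frac12d(a)+\frac72d(x)$. Since $d(a)\le\|x-a\|+d(x)$,
$$\|x-a^+\|\le d(a^+)+d(x)\le\tfrac12\|x-a\|+5\,d(x)\le\tfrac12\|x-a\|+5.5\|n\|.$$
The resulting inequality does not involve $U$ or $z$ and holds at every iteration. Induction from $\hat x_0=0$ proves (a). ∎

### Part (b)

For any $x\in\mathbb R^N$, apply (a) to the signal $x_K$ with noise $n+\Phi(x-x_K)$. This gives
$$\|x-\hat x_i\|\le2^{-i}\|x\|+11\|n\|+\sigma_K(x)+11\|\Phi(x-x_K)\|.\tag{6}$$
Write $x-x_K=\sum_{j=2}^Ju_j$ with $u_j=x_{jK}-x_{(j-1)K}$. Since $j-1\ge j/2$,
$$\|u_j\|\le\sigma_{jK}(x)+\sigma_{(j-1)K}(x)\le C_sG(jK)^{-s}.$$
By the RAmP and $\sqrt{1.1}<1.05$,
$$\|\Phi(x-x_K)\|\le1.05\sum_{j=2}^Jj^{s-1}\|u_j\|\le1.05\,C_sGK^{-s}\sum_{j=2}^J\frac1j\le1.05\,C_sGK^{-s}\ln J.\tag{7}$$
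Insert this and $\sigma_K(x)\le GK^{-s}$ into (6). ∎

## 4. Two supplements

The proof of the main theorem is now complete. This section shows what the unused NAP adds, and gives a short derivation of the measurement counts in [1].

### 4.1 With the NAP, the logarithm is unnecessary

**Proposition 2.** *Under the hypotheses of Theorem 1(b) and the NAP,*
$$\|x-\hat x_i\|\le2^{-i}\|x\|+11\|n\|+21\,C_sGK^{-s}.$$

*Proof.* Set $u_j=0$ for $j>J$. By the NAP, the $u_j$ are restrictions of $x$ to disjoint sets, so $\sum_{j>m}\|u_j\|^2=\sigma_{mK}(x)^2$. For $m<j\le2m$ we have
$$j^{s-1}\le\max(1,2^{s-1})\,m^{s-1}\le\tfrac12C_sm^{s-1}.$$
Cauchy–Schwarz therefore gives
$$\sum_{m<j\le2m}j^{s-1}\|u_j\|\le\tfrac12C_sm^{s-1}\sqrt m\,\sigma_{mK}(x)\le\tfrac12C_sGK^{-s}m^{-1/2}.$$
Sum over $m=1,2,4,\dots$, for which $\sum m^{-1/2}<3.42$. The first inequality of (7) then gives $\|\Phi(x-x_K)\|\le1.8\,C_sGK^{-s}$. Now use (6). ∎

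### 4.2 The number of measurements

In [1], the bound $M=O(K)$ for wavelet trees rests on an asymptotic enumeration of trees and a verification of the RAmP (Appendices A, E and F). Its application to compressible signals assumes the NAP, which the tree model does not have, as Cartis and Thompson point out [12, §5.3].

The argument below needs neither the NAP nor the RAmP. It combines the usual union bound over supports [13] with dyadic telescoping. Indyk and Price [14] obtained a related $\ell_1$ guarantee for trees by adapting [1].

Let the entries of $\sqrt M\,\Phi$ be i.i.d. subgaussian with mean 0 and variance 1. We use the standard singular value bound for a single submatrix [15, Theorem 4.6.1]. There is a constant $c_0$, depending only on the subgaussian norm, such that for each fixed set $S$ and each $\tau\ge0$, with probability at least $1-2e^{-\tau}$,
$$\bigl|\|\Phi v\|-\|v\|\bigr|\le c_0\sqrt{(|S|+\tau)/M}\;\|v\|\quad\text{for all $v$ supported in $S$.}\tag{8}$$

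**Proposition 3.** *Suppose that $\mathcal M_L+\mathcal M_{L'}\subseteq\mathcal M_{L+L'}$ for all $L,L'$. Suppose also that, for some $\beta\ge1$ and all $L\ge K$, the family $\mathcal S_L$ has at most $e^{\beta L}$ members, each of size at most $\beta L$. Let $t>0$ and $M\ge10^4c_0^2(\beta K+t)$.*

*Then with probability at least $1-e^{-t}$, simultaneously for all $x$, $n$ and $i$,*
$$\|x-\hat x_i\|\le2^{-i}\|x\|+11\|n\|+24\sum_{\ell\ge0}2^{\ell/2}\sigma_{2^\ell K}(x).$$
*The last term vanishes if $x\in\mathcal M_K$. If $x$ is $s$-compressible with constant $G$ and $s>1/2$, it is at most $24\,GK^{-s}/(1-2^{1/2-s})$.*

*Proof.* Apply (8) to every $L\ge K$ and every $S\in\mathcal S_L$, with $\tau=3\beta L+t$. The total failure probability is at most $\sum_{L\ge1}2e^{-2L-t}\le e^{-t}$. Since $|S|+\tau\le4(L/K)(\beta K+t)$, outside the failure event we have
$$\bigl|\|\Phi v\|-\|v\|\bigr|\le0.02\sqrt{L/K}\,\|v\|\qquad(v\in\mathcal M_L,\ L\ge K).\tag{9}$$
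Taking $L=4K$ gives the RIP, so (6) holds.

Write $x-x_K=\sum_{\ell\ge0}w_\ell$ with $w_\ell=x_{2^{\ell+1}K}-x_{2^\ell K}$. Only finitely many terms are nonzero, and $w_\ell\in\mathcal M_{3\cdot2^\ell K}$. The sets $\mathcal M_L$ increase with $L$ by the first hypothesis, so $\|w_\ell\|\le2\sigma_{2^\ell K}(x)$. By (9),
$$\|\Phi w_\ell\|\le1.04\cdot2^{\ell/2}\|w_\ell\|\le2.08\cdot2^{\ell/2}\sigma_{2^\ell K}(x).$$
Insert this into (6) and note that $1+11\cdot2.08<24$. The bound for compressible $x$ follows by summing a geometric series. ∎

**Trees.** Let $\mathcal S_L$ consist of the connected $L$-node subtrees containing the root of a binary tree, or of the whole tree once $L$ exceeds its size. A union of two such subtrees is again a rooted subtree, which gives the first hypothesis.

A subtree is determined by visiting its nodes in preorder and recording, with two bits per node, which children are present. So $|\mathcal S_L|\le4^L$. Thus $\beta=2$ works, even if a scaling coefficient is added to every support as in [1]. Hence $M=O(K+t)$ measurements suffice, independently of $N$.

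**Blocks.** Split the coordinates into $D\ge K$ blocks of size $B$, and let $\mathcal S_L$ consist of the unions of $\min(L,D)$ blocks. The first hypothesis is immediate, and $|\mathcal S_L|\le(eD/K)^L$ for $L\ge K$. Thus $\beta=B+\ln(eD/K)$ works, and $M=O(BK+K\ln(D/K)+t)$ measurements suffice.
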